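\documentclass{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\length}{length}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eop}{\par\rightline{$\blacksquare$}\medskip}

\begin{document}
\title{Bi-Lipschitz equivalent Alexandrov surfaces:\\ complete invariants and two-sided estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Basic definitions and statements}

A.~Belenkiy and Yu.~Burago \cite{BeBu} showed that homeomorphic compact Alexandrov surfaces are bi-Lipschitz equivalent provided they have no peak points. For noncompact surfaces of finite total curvature they needed a second restriction: every end must have nonzero growth speed. Burago \cite{Bur} then used a compactness argument to prove that Lipschitz distance is bounded on certain classes of noncollapsed surfaces. An explicit bound is due to M.~Bonk and U.~Lang \cite{BL}: if an Alexandrov surface $M$ is homeomorphic to $\R^2$, $\omega^+(M)<2\pi$ and $\omega^-(M)<\infty$, then
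\begin{equation}\label{BL}
d_L(M,\R^2)\le\frac12\ln\frac{2\pi+\omega^-(M)}{2\pi-\omega^+(M)}.
\end{equation}

In this paper we remove both restrictions of \cite{BeBu} and obtain a complete bi-Lipschitz classification. We also compute, up to scaling, the Lipschitz distance from a closed surface or a plane to a standard one, with an error of order $\ln(2+\omega^-)$. This order is optimal, and no assumption on $\omega^+$ or on collapse is made.

We refer to \cite{AZ}, \cite{Resh}, \cite{Tr} for the theory of two dimensional manifolds of bounded curvature. An \emph{Alexandrov surface} is a complete connected manifold $M$ of this class whose boundary, possibly empty or noncompact, consists of finitely many curves with finite total variation of turn. Its curvature is a signed measure $\omega=\omega^+-\omega^-$. \emph{We always assume that $\omega^-(M)<\infty$.} Then $M$ is obtained from a compact surface $\ov M$ by removing finitely many points, which we call \emph{ends}. A \emph{peak point} is an interior point of curvature $2\pi$ or a boundary point of turn $\pi$.

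Let $\dil F$ be the least Lipschitz constant of a map $F$. The Lipschitz distance and the distortion are
$$
d_L(X,Y)=\inf_F\ln\max\{\dil F,\dil F^{-1}\},\qquad
\dis(X,Y)=\inf_F\,\dil F\cdot\dil F^{-1},
$$
where $F$ runs over the homeomorphisms $X\to Y$. If $tY$ denotes $Y$ with distances multiplied by $t$, then $\inf_t d_L(X,tY)=\frac12\ln\dis(X,Y)$.

Given $q\in\ov M$, take a neighborhood $U$ of $q$ that is a closed disk or half-disk and contains no end other than $q$. A curve in $U\setminus\{q\}$ \emph{encircles} an interior point $q$ if it is a noncontractible loop. It encircles a boundary point $q$ if it joins the two components of $(U\cap\D M)\setminus\{q\}$. Let $d_q$ be the distance from $q$ if $q\in M$, and the distance from a fixed point of $M$ if $q$ is an end. Put
$$
\varphi_q(r)=\inf\{\length\gamma:\ \gamma\text{ encircles $q$ and meets }\{d_q=r\}\}.
$$
This function is considered near $r=0$ if $q\in M$, and near $r=\infty$ if $q$ is an end. Two positive functions $f_1,f_2$, both defined near $0$ or both near $\infty$, are \emph{equivalent} if the ratio $f_2(\psi(r))/f_1(r)$ is bounded away from $0$ and $\infty$ for some increasing bi-Lipschitz homeomorphism $\psi$ between neighborhoods of $0$, respectively $\infty$. The class of $\varphi_q$ is the \emph{type} of $q$. We will see that it does not depend on the choices made.

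\begin{theorem}\label{class}
Two Alexandrov surfaces are bi-Lipschitz equivalent if and only if there is a homeomorphism between them that maps the peak points onto the peak points and preserves the types of all peak points and ends.

The types of peak points are exactly the classes of positive Lipschitz functions $f$ on $(0,1]$ such that $f'$ has bounded variation and $f(r)=o(r)$. The types of ends are exactly the classes of positive Lipschitz functions $f$ on $[1,\infty)$ such that $f'$ has bounded variation.
\end{theorem}

An end has nonzero growth speed precisely when its type is $f(r)=r$, so Theorem \ref{class} contains Theorems 1 and 2 of \cite{BeBu}. The peak types $r^\alpha$, $\alpha>1$, are pairwise different, while $e^{-1/r}$ and $e^{-2/r}$ define the same type.

Several parts of this picture were known. Theorem 3 of \cite{BeBu} says that an end without peak points is equivalent to a rotationally symmetric one, and that paper suggests that peak points should behave like ends of zero speed. Power type singularities were classified by L.~Birbrair \cite{Bir} for semialgebraic germs and by D.~Grieser \cite{Gr} for a class of singular metrics. A.~Fernandes and J.~E.~Sampaio \cite{FS} classified semialgebraic surfaces with isolated singularities globally.
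\medskip

Now let $M$ be closed or homeomorphic to $\R^2$. For a simple closed rectifiable curve $\gamma$ in $M$, let $\fil\gamma$ be the least diameter of a disk bounded by $\gamma$. If there is no such disk, put $\fil\gamma=\diam M$. Define the \emph{contractibility constant}
$$
\kappa(M)=\sup_\gamma\frac{\fil\gamma}{\length\gamma}\in(0,\infty].
$$
Below, $c$ denotes absolute positive constants, and $c_S$ denotes constants depending only on $S$.

\begin{theorem}\label{estimate}
Let $S$ be a closed smooth Riemannian surface or the plane $\R^2$. For every Alexandrov surface $M$ homeomorphic to $S$,
$$
\frac{\kappa(M)}{\kappa(S)}\le\dis(M,S)\le c_S\,\bigl(2+\omega^-(M)\bigr)^c\,\kappa(M).
$$
Equivalently,
$$
-\tfrac12\ln\kappa(S)\le\inf_t d_L(M,tS)-\tfrac12\ln\kappa(M)\le c\ln\bigl(2+\omega^-(M)\bigr)+c_S
$$
if $\kappa(M)<\infty$, and no bi-Lipschitz homeomorphism $M\to S$ exists otherwise.
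\end{theorem}

\begin{rem}\label{sharp}{\rm
The error term has the right order for every value of $\kappa$. For all $K,A\ge1$ there is a plane $M$ with $\kappa(M)$ comparable to $K$, with $\omega^-(M)$ comparable to $A$, and with $\dis(M,\R^2)\ge K\sqrt A$. See Section \ref{sec-closed}.}
\end{rem}

The main theorem of \cite{Bur} asserts that Lipschitz distance is bounded on the following class. We obtain the bound in explicit form.

\begin{cor}\label{cor}
Let $S$ be closed and $0<\ep\le1$. Consider the Alexandrov surfaces $M$ homeomorphic to $S$ such that $\diam M\le D$, $\omega^-(M)\le C$, and each simple closed curve shorter than $l$ bounds a closed disk with $\omega^+\le2\pi-\ep$. Any two of them satisfy
$$
d_L(M_1,M_2)\le c\ln\bigl((2+C)\max\{D/l,\,1/\ep\}\bigr)+c_S .
$$
\end{cor}

Theorem \ref{estimate} rests on a uniform description of all surfaces without boundary, however collapsed. Fix a pair of pants and a M\"obius band with smooth metrics in which each boundary circle has a collar isometric to $S^1\times[0,1]$, where $S^1=\R/2\pi\Z$. A \emph{block of size} $\rho$ is one of these two surfaces scaled by $\rho$. A \emph{tube with profile} $f$ is a product $I\times S^1$ with the line element
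$$
ds^2=dr^2+f(r)^2d\vartheta^2,
$$
where $I$ is a segment or a ray and $f$ is a positive Lipschitz function. We allow $f$ to vanish at one endpoint of a segment; the tube then closes up into a disk. The length of $I$ is the \emph{length} of the tube, and the circles $r=\mathrm{const}$ are its \emph{parallels}. The part $0\le\vartheta\le\pi$ is a \emph{half-tube}.

A \emph{tubular surface} is a connected surface without boundary glued, by isometries of boundary circles, from finitely many \emph{pieces}: blocks (at least one) and tubes with $1$-Lipschitz profiles. We require that blocks be attached only to tubes and tubes only to blocks, and that the length of each tube be at least the size of any adjacent block.

\begin{theorem}\label{model}
Let $M$ be an Alexandrov surface without boundary, and let $N=2+\omega^-(M)+|\chi(M)|$. Then $M$ is $N^c$-bi-Lipschitz equivalent to a tubular surface with at most $N^c$ pieces.
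\end{theorem}

This is a bi-Lipschitz counterpart of T.~Shioya's description \cite{Sh} of Gromov--Hausdorff limits of surfaces with bounded total curvature.
\medskip

{\bf Sketch of the proof.}
As in \cite{BeBu}, we cut the surface into cells of small curvature and flatten the cells by maps that agree on common edges. Our cells, however, are conformal ones. We represent the surface as a branched covering of the sphere, remove finitely many points near which curvature concentrates, and lift the Whitney squares of the complement. Each square is flattened by means of (\ref{BL}) and Tukia's extension theorem. (The application of (\ref{BL}) to logarithmic potentials appears in \cite{BHS}.) As a result, the logarithm of the conformal factor may be replaced by its local average. The averaged metric is rotationally symmetric, up to a bounded factor, outside a compact set made of boundedly many cells. This gives Theorem \ref{class}. Slicing the compact set according to the sizes of its cells gives Theorem \ref{model}. Finally, we inflate the tubes and obtain Theorem \ref{estimate}.

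\section{Squares having small curvature}

We write $A\lesssim B$ if $A\le cB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. A homeomorphism $F$ of length spaces has \emph{stretch in} $[a,b]$ if, at each point $x$ outside a finite set, all limit values of $d(Fx,Fy)/d(x,y)$ as $y\to x$ lie in $[a,b]$. Then $\dil F\le b$ and $\dil F^{-1}\le1/a$. The stretch can be estimated separately on the members of a locally finite closed cover.

If $\psi$ is an $L$-bi-Lipschitz homeomorphism of $S^1$, then linear interpolation between lifts of $\psi$ and of an isometry with the same orientation gives a $cL$-bi-Lipschitz homeomorphism of $S^1\times[0,1]$. Using this map to change boundary values will be called \emph{correcting in a collar}.

Besides (\ref{BL}), we use the following known results.
\medskip

\noindent{\bf Extension theorem} (\cite{Tu}, see also \cite{DP}). \emph{An $L$-bi-Lipschitz embedding of the boundary of a square into $\R^2$ extends to an $L'$-bi-Lipschitz homeomorphism of $\R^2$, where $L'$ depends only on $L$.}
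\medskip

\noindent{\bf Conformal representation} (\cite{Resh}, \cite{Hub1}, \cite{Hub2}, \cite{Hub3}). \emph{An oriented Alexandrov surface without boundary is a Riemann surface. In a chart $w$ its line element is $e^{u_w}|dw|$, where $u_w$ is a difference of subharmonic functions and $\Delta u_w=-\omega$. Isometries are conformal or anticonformal. Conversely, such a line element defines a metric of bounded curvature if distances are finite. If $\omega^-<\infty$, the Riemann surface is a closed one with finitely many punctures. In a chart around a puncture, $u_w$ remains a difference of subharmonic functions, and $-\Delta u_w$ has an atom of mass at least $2\pi$ at the puncture.}
\medskip

Let $\nu$ be a compactly supported signed measure on $\CC$ with total variation $\|\nu\|\le1$. Put
$$
V(z)=\frac1{2\pi}\int\ln|z-w|\,d\nu(w),\qquad
\Lambda(x,r)=r\exp\Bigl(\frac1{2\pi}\int\ln\max\{|w-x|,r\}\,d\nu(w)\Bigr),
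$$
and let $d_V$ be the metric with line element $e^V|dz|$. The function $\Lambda(x,r)$ increases with $r$ from $0$ to $\infty$. It changes by a bounded factor when $r$ is doubled or $x$ is moved by at most $r$.

\begin{lemma}\label{segment}
For $x\ne y$ we have $d_V(x,y)\asymp\int_{[x,y]}e^V|dz|\asymp\Lambda(x,|x-y|)$.
\end{lemma}

{\bf Proof.} By translation and scaling we may take $x=0$, $|y|=1$. Put
$$
g(s,w)=\ln\frac{2\max\{|w|,1\}}{\bigl||w|-s\bigr|}>0,\qquad
E(s)=\frac1{2\pi}\int g(s,w)\,d|\nu|(w),\qquad 0\le s\le1.
$$
For $|z|=s$ we have $||w|-s|\le|z-w|\le2\max\{|w|,1\}$, so $|V(z)-\ln\Lambda(0,1)|\le E(s)$. Next, $\int_0^1e^{g(s,w)/2}ds\le6$ for every $w$. Since $\|\nu\|/2\pi<1/2$, Jensen's inequality gives $\int_0^1e^{E}ds\le6$, and hence $\int_0^1e^{-E}ds\ge1/6$. The first estimate bounds the length of the segment by $6\Lambda(0,1)$. Any curve from $0$ to $y$ crosses all circles $|z|=s$, so by the second estimate its length is at least $\Lambda(0,1)/6$.
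\eop

\begin{lemma}\label{square}
Let $Q$ be a square with center $x_0$ and side $s$, whose boundary is divided into edges, each a side or half of a side. Let $H$ be a continuous function on $Q$ with oscillation $\lesssim1$. Let $\beta\colon\D Q\to\D Q$ be the homeomorphism that fixes the vertices and on each edge takes the measure $e^{V+H}|dz|$ to a multiple of Euclidean length. Then $\beta$ extends to a homeomorphism $\Phi$ of $Q$ with
\begin{equation}\label{Phi}
|\Phi(x)-\Phi(y)|\asymp\frac{s}{\Lambda(x_0,s)}\,d_V(x,y).
\end{equation}
\end{lemma}

{\bf Proof.} By Lemma \ref{segment}, each edge has $V$-length $\asymp\Lambda(x_0,s)$. So $\beta$ takes $V$-length to Euclidean length with a factor $\asymp s/\Lambda(x_0,s)$. Let $x,y\in\D Q$. The shorter arc between them consists of at most three segments of total length at most $2|x-y|$, so its $V$-length is $\asymp d_V(x,y)$. The other arc contains a whole side, and so does its image. Thus $|\beta(x)-\beta(y)|$ is comparable to the length of the image of the shorter arc, and $\beta$ satisfies (\ref{Phi}).

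By Lemma \ref{segment}, $(\CC,d_V)$ is a complete plane. Its curvature is $-\nu$, so (\ref{BL}) provides a $c$-bi-Lipschitz homeomorphism onto $\R^2$. Let $F$ be this map multiplied by $s/\Lambda(x_0,s)$. Then $F\circ\beta^{-1}$ is a $c$-bi-Lipschitz embedding of $\D Q$. Extend it to a $c$-bi-Lipschitz homeomorphism $G$ of $\R^2$. The Jordan domains $F(Q)$ and $G(Q)$ have the same boundary and therefore coincide. Take $\Phi=G^{-1}\circ F$.
\eop

The harmonic part of the conformal factor is controlled by the next lemma, an analogue of Koebe's distortion theorem.

\begin{lemma}\label{koebe}
Let $u$ be an integrable function on a closed Riemann surface $\Sigma$ such that $\nu=\Delta u$ is a finite signed measure. Let $B=\{|w|<1\}$ be a coordinate disk. Write $u=V+H$ in $B$, where $V$ is the logarithmic potential of $\nu|_B$ and $H$ is harmonic. Then $|\nabla H|\lesssim\|\nu\|$ for $|w|\le1/4$.
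\end{lemma}

{\bf Proof.} Fix $x,y$ in the disk $|w|<1/2$ and put $\ell(w)=\frac1{2\pi}\ln|(w-x)/(w-y)|$. Let $\xi$ be a fixed smooth cutoff, equal to $1$ for $|w|\le2/3$ and to $0$ for $|w|\ge3/4$. Then $\Delta(\xi\ell)$ is the sum of the two point masses $\delta_x-\delta_y$ and a smooth density $k$. This density is supported in $2/3\le|w|\le3/4$, has integral zero, and satisfies $|k|\lesssim1$.

Solve $\Delta\psi=k$ on $\Sigma$, with $\psi$ of mean zero over $B$. By the Poincar\'e inequality in $B$,
$$
\int_\Sigma|\nabla\psi|^2=-\int_Bk\psi\lesssim\Bigl(\int_B|\nabla\psi|^2\Bigr)^{1/2}.
$$
So $\psi$ is bounded in $W^{1,2}(B)$ by an absolute constant. Interior estimates give $|\psi|\lesssim1$ for $|w|\le3/4$, and the maximum principle extends this bound to $\Sigma$.

The function $G=\xi\ell-\psi$ satisfies $\Delta G=\delta_x-\delta_y$ and $|G-1_B\ell|\lesssim1$. For almost all $x,y$, Green's formula gives $u(x)-u(y)=\int G\,d\nu$. Hence
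$$
|H(x)-H(y)|=\Bigl|\int(G-1_B\ell)\,d\nu\Bigr|\lesssim\|\nu\|.
$$
Since $H$ is harmonic, the gradient bound follows.
\eop

\section{Smoothing and rotationally symmetric tubes}\label{sec-smooth}

1. \emph{Projection to the sphere.} Let $M$ be any Alexandrov surface. Take its orientation covering and glue the two points over each boundary point. We obtain an oriented surface $\hat M$ without boundary, with one or two components, and an orientation reversing isometric involution $\sigma$ such that $M=\hat M/\sigma$. By the gluing theorem \cite{AZ}, the components of $\hat M$ are Alexandrov surfaces, and the points over peak points have curvature $2\pi$. From now on put
$$
N=2+\omega^-(\hat M)+|\chi(\hat M)|.
$$
If $\D M=\emptyset$, this is at most twice the number in Theorem \ref{model}. Let $\Sigma$ be the conformal compactification of $\hat M$, so that $\ov M=\Sigma/\sigma$. Each component of $\Sigma$ has genus at most $N/2$.

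There is a meromorphic function $z$ on $\Sigma$ with $z\circ\sigma=\bar z$, nonconstant and of degree at most $2N$ on each component. Indeed, if $\Sigma$ is connected and has genus $g$, take a divisor $n(q+\sigma q)$ with $g+1\le2n\le g+2$. By Riemann--Roch, the functions with poles bounded by this divisor form a space of dimension at least $2$. This space is spanned by functions fixed by $F\mapsto\ov{F\circ\sigma}$. If $\Sigma$ has two components, choose $z$ on one and extend it by symmetry.

Write the line element as $e^u|dz|$, and put $\nu=\Delta u$ on $\Sigma$. The measure $\bar\omega=-\Delta u_w$ is the curvature of $\hat M$ plus positive atoms at the ends. Its total mass on a component is $2\pi\chi\le4\pi$, so $\|\bar\omega\|\lesssim N$. The measure $\nu$ differs from $-\bar\omega$ by atoms at the zeros and poles of $dz$, whose total multiplicity is $\lesssim N$. Thus $\|\nu\|\lesssim N$.
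\medskip

2. \emph{Removing a finite set.} Let $\mu$ be the image of $|\nu|$ under $z$. We construct a finite set $P\subset\CC$ with $|P|\lesssim N^3$ such that, for $\delta(z)=\dist(z,P)$,
\begin{equation}\label{light}
\mu\bigl(\{w:|w-z|<\delta(z)/4\}\bigr)<N^{-2}\qquad\text{for all }z\in\CC\setminus P.
\end{equation}
The argument is that of Cartan's lemma. Put into $P$ the atoms of $\mu$ of mass at least $N^{-2}$, and let $\mu'$ be the rest of $\mu$. Call a closed disk heavy if its $\mu'$-measure is at least $N^{-2}$. The radii of heavy disks are bounded away from zero. Choose heavy disks successively, each disjoint from the previous ones and with radius at most twice the infimum possible. The process stops after $\lesssim N^3$ steps. Add the centers to $P$. A heavy disk of radius $r$ centered at $z$ meets a chosen disk of radius at most $2r$, so $\delta(z)\le3r$. This proves (\ref{light}).

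Enlarging $P$ preserves (\ref{light}). We add the points $0$ and $1$, the finite critical values of $z$, and the finite images of ends and peak points. The image of any one prescribed point may be added too. Finally, we add the conjugates and the real parts of all these points. Now $z$ is an unbranched covering from $\Sigma^\circ=z^{-1}(\CC\setminus P)$ onto $\CC\setminus P$. We use $z$ as a local coordinate and regard $\delta$ as a function on $\Sigma^\circ$.
\medskip

3. \emph{Averaging.} Put $\eta=10^{-3}/N$. For a function $F$ on $\Sigma^\circ$, let $F^\sharp(x)$ be its mean over the disk of radius $\eta\delta(x)$ centered at $x$. Put $\lambda=\exp u^\sharp$. This is a continuous, positive, $\sigma$-invariant function.

Fix $x\in\Sigma^\circ$ and write $\delta=\delta(x)$. Apply Lemma \ref{koebe} to the disk of radius $\delta/4$ centered at $x$. In this disk
\begin{equation}\label{local}
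u=V_x+H_x,\qquad |\nabla H_x|\lesssim N/\delta\ \text{ within distance $\delta/16$ of $x$},
\end{equation}
where $V_x$ is the potential of a measure of total variation less than $N^{-2}$. Let $\Lambda_x$ be the corresponding function $\Lambda$. The mean of $\ln|\cdot-w|$ over a disk with center $y$ and radius $r$ differs from $\ln\max\{|w-y|,r\}$ by at most $1/2$. Therefore
\begin{equation}\label{lambda}
\lambda(y)\asymp e^{H_x(x)}\,\frac{\Lambda_x(x,\eta\delta)}{\eta\delta}\qquad\text{if }|y-x|\le10\eta\delta .
\end{equation}
In particular, $\lambda$ changes by a bounded factor over distances $\lesssim\eta\delta$.

Let $M_\lambda$ be the surface $M$ with the line element $\lambda|dz|$. Lengths are measured outside the finite set where this line element is undefined.

\begin{lemma}\label{smooth}
$M$ is $c$-bi-Lipschitz equivalent to $M_\lambda$, by a map fixing the points of $\ov M$ that lie over $P\cup\{\infty\}$.
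\end{lemma}

{\bf Proof.} The \emph{Whitney squares} are the maximal dyadic squares $Q\subset\CC$ whose side $s$ is at most $\eta\dist(Q,P)$. They tile $\CC\setminus P$. By maximality, $\eta\delta/3\le s\le\eta\delta$ at every point of $Q$. So the sides of adjacent squares differ by a factor of at most $2$, and each side consists of one or two edges of the tiling. The tiling is symmetric, and the real axis lies in its $1$-skeleton. Lift it to $\Sigma^\circ$. Then $\sigma$ permutes the squares freely.

Apply Lemma \ref{square} to a lifted square $Q$ with center $x$, using (\ref{local}). Near $Q$, the metric of $\hat M$ is locally comparable to $e^{H_x(x)}d_{V_x}$. By (\ref{Phi}) and (\ref{lambda}), the resulting map $Q\to Q$ has stretch $\asymp1$ from $e^u|dz|$ to $\lambda|dz|$. Its restriction to an edge is determined by the measure $e^u|dz|$ on that edge, so the maps of adjacent squares agree. We choose the map on one square of each pair $Q,\sigma Q$ and define it on the other by symmetry. The resulting homeomorphism preserves every square. Hence it extends to $\Sigma$ and descends to $M$.
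\eop

4. \emph{Clusters.} Put $T=\exp(10N^2)$. For a nonempty $X\subset P$ let $a=\diam X$ and $b=\dist(X,P\setminus X)$, with $b=\infty$ if $X=P$. Call $X$ a \emph{cluster} if $b>T^3a$. Single points and $P$ itself are clusters. If two sets overlap and neither contains the other, the number $b$ of each is at most the number $a$ of the other. Thus clusters are nested or disjoint, and there are fewer than $2|P|$ of them.

Choose a center $p\in X$ in each cluster, real if possible. If $X$ has no real point, then $b\le|\mathrm{Im}\,p|$, because $\mathrm{Re}\,p\in P$. In this case $X$ differs from its conjugate, and we choose conjugate centers for the two. Put
$$
A_X=\{z\ne p:\ Ta\le|z-p|\le b/T\}.
$$
These annuli are disjoint, and they remain so if the inner radii are halved and the outer radii doubled. Indeed, $b(X)\le a(Y)$ for $X\subsetneq Y$, and the centers of disjoint clusters $X,Y$ are at distance at least $\max\{b(X),b(Y)\}$.

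Let $W$ be the closure of $\CC\setminus(P\cup\bigcup A_X)$. It is a compact subset of $\CC\setminus P$ bounded by circles. We claim that
\begin{equation}\label{scales}
\text{for $z\in W$, some distance between points of $P$ lies in $[\delta(z)/T^2,\ \delta(z)T^2]$.}
\end{equation}
Suppose there is no such distance, and let $p'\in P$ be nearest to $z$. Then $X=\{q\in P:|q-p'|<\delta(z)/T^2\}$ has $a<\delta(z)/T^2$ and $b>\delta(z)T^2$. So $X$ is a cluster and $z$ is interior to $A_X$, a contradiction.
\medskip

5. \emph{Tubes.} Each component $Z$ of $z^{-1}(A_X)$ is a cyclic covering of $A_X$, of some degree $k\le2N$. It has coordinates $(t,\theta)$, where $z-p=e^{t+i\theta}$ and $\theta\in\R/2\pi k\Z$. The original line element is $e^U|dt+id\theta|$, with $U=u+t$. Let $\ov U(t)$ be the mean of $U$ over $\theta$.

\begin{lemma}\label{tube}
On $Z$ we have $\lambda e^t\asymp e^{\ov U(t)}$. Moreover, both $|\ov U'|$ and the variation of $\ov U'$ are $\lesssim N$.
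\end{lemma}

{\bf Proof.} The coordinates extend to the cylinder $Z'\supset Z$ lying over the annulus $2a<|z-p|<b/2$. There $e^t/2\le\delta\le e^t$. By (\ref{light}), each band $t_0\le t\le t_0+1$ in $Z'$ has $|\nu|$-measure $\lesssim N^{-2}$. By (\ref{local}), the mean of $|\nabla U|$ over such a band, in the coordinates $(t,\theta)$, is $\lesssim N$. Also, $\ov U''$ is the projection of $\nu/2\pi k$ to the $t$-axis. These facts give both bounds on $\ov U'$.

Consider the kernel
$$
g(t,\theta)=\frac1{2\pi}\ln\bigl|1-e^{(-|t|+i\theta)/k}\bigr|.
$$
It has mean zero on each parallel, and $\Delta g$ is the unit mass at the origin minus its average over rotations. Hence
$$
h=U-\ov U-g*(\nu|_{Z'})
$$
is harmonic in $Z'$ and has mean zero on each parallel. The mean of $|g|$ over a disk of radius $\asymp\eta$ centered at $(t,\theta)$ is $\lesssim e^{-|t|/k}\ln(2k/\eta)$. Summing over bands, we find that on the part $4a\le|z-p|\le b/4$
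$$
|g*(\nu|_{Z'})|^\sharp\lesssim N^{-2}k\ln(2k/\eta)\lesssim1.
$$
On this part we also have $h^\sharp=h$, $t^\sharp=t$, and $|\ov U^\sharp-\ov U|\lesssim N\eta\lesssim1$. Thus
\begin{equation}\label{h}
\bigl|\ln\lambda+t-\ov U-h\bigr|\lesssim1.
\end{equation}
By (\ref{lambda}), the oscillation of $\ln\lambda$ on a parallel is $\lesssim k/\eta\lesssim N^2$. Since $h$ has mean zero, $|h|\lesssim N^2$ on this part of the cylinder. The Fourier expansion of $h$ in $\theta$ has no constant term. So $|h|\lesssim N^2e^{-s/k}$ at distance $s\ge k$ from the boundary of this part. On $Z$ we have $s\ge\ln(T/4)$, and therefore $|h|\lesssim1$. Now (\ref{h}) proves the lemma.
\eop

Put $dr=e^{\ov U}dt$ and $\vartheta=\theta/k$. By Lemma \ref{tube}, the line element $\lambda|dz|$ on $Z$ is comparable to that of the tube with profile
\begin{equation}\label{profile}
f=ke^{\ov U},\qquad f'=k\ov U',\qquad |f'|\lesssim N^2.
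\end{equation}
The derivative $f'$ has bounded variation. The involution $\sigma$ permutes the components $Z$. If it preserves one, it acts there as a reflection in $\theta$, and the quotient is a half-tube with two sides in $\D M$.

Each point $q\in\Sigma\setminus\Sigma^\circ$ has a punctured neighborhood that is one of the components $Z$, and $w=e^{\pm(t+i\theta)/k}$ is a chart at $q$. By Lemma \ref{smooth} and completeness, the tube has finite length exactly when $q\in\hat M$. In that case we measure $r$ from $q$. Then $f(0+)=0$, because $\int dr/f=\infty$. If $\ov u_w$ is the mean of $u_w$ over the circle of radius $|w|$, then $f=|w|e^{\ov u_w}$ and $dr=e^{\ov u_w}d|w|$. Hence
\begin{equation}\label{slope}
f'(0+)=1+\lim_{w\to0}\frac{d\,\ov u_w}{d\ln|w|}=1-\frac{\omega(q)}{2\pi}.
\end{equation}
So $f(r)=o(r)$ at a peak point, while at any other point of $M$ the ratio $f(r)/r$ has a positive limit.

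\section{Peak points and ends}

In this section the bounds may depend on the surfaces.

\begin{lemma}\label{type}
Suppose a punctured neighborhood of $q\in\ov M$ is the image of a tube or half-tube with profile $f(t)$ under a homeomorphism with stretch in $[1/L,L]$. Here $q$ corresponds either to $t=0$, with $f(0+)=0$, or to $t=\infty$. Then $\varphi_q$ is equivalent to $f$.
\end{lemma}

{\bf Proof.} Dividing $f$ by a constant and increasing $L$, we may assume that $f$ is $1$-Lipschitz. We consider only parallels $\gamma_t$ sufficiently close to $q$. Let $\psi(t)$ be the minimum of $d_q$ on $\gamma_t$. If $t<t'$, a path realizing $\psi(t')$ meets $\gamma_t$ and afterwards crosses the band between $\gamma_t$ and $\gamma_{t'}$. Conversely, $\gamma_{t'}$ can be reached from any point of $\gamma_t$ along a meridian. Thus
$$
(t'-t)/L\le\psi(t')-\psi(t)\le L(t'-t),
$$
so $\psi$ is bi-Lipschitz. The curve $\gamma_t$ itself shows that $\varphi_q(\psi(t))\le2\pi Lf(t)$.

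Now let $\gamma$ encircle $q$ and pass through a point $x$ with $d_q(x)=\psi(t)$, say $x\in\gamma_s$. Either $\gamma$ leaves the band of half-width $f(s)/2$ around $\gamma_s$, or it turns through an angle of at least $\pi$ inside this band, where $f\ge f(s)/2$. In both cases $\length\gamma\ge f(s)/2L$. On the other hand,
$$
\psi(s)\le\psi(t)\le\psi(s)+2\pi Lf(s).
$$
This gives $0\le t-s\le2\pi L^2f(s)$, and so $f(t)\le(1+2\pi L^2)f(s)$. Therefore $\varphi_q(\psi(t))/f(t)$ is also bounded from below.
\eop

{\bf Proof of Theorem \ref{class}.}

1. The image of any prescribed point of $\ov M$ can be included in $P$. So, by Section \ref{sec-smooth}, Lemma \ref{type} applies to every $q\in\ov M$. It shows that the type of $q$ is well defined and is preserved by bi-Lipschitz homeomorphisms. By (\ref{slope}), a point of $M$ is a peak point exactly when its type differs from that of $f(r)=r$. This proves necessity.

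2. For sufficiency, call peak points and ends \emph{special}. Replace each of the two surfaces by $M_\lambda$. Near each point $q$ over $P\cup\{\infty\}$, replace the line element by that of the tube or half-tube (\ref{profile}). These changes are bi-Lipschitz. If $q$ is not special, then $f(r)/r$ is bounded away from $0$ and $\infty$. The radial map $w\mapsto\mathrm{const}\cdot r(|w|)\,w/|w|$, normalized to be the identity on the boundary circle, then turns this tube into a Euclidean disk, with stretch bounded above and below. The same holds for half-tubes.

We may thus assume the following about each surface. On any compact set without special points, the line element is comparable to a smooth Riemannian one on $\ov M$. Near a special point it is $dr^2+f(r)^2d\vartheta^2$, where $\vartheta=\arg w$ and $r$ is a function of $|w|$, locally bi-Lipschitz for $w\ne0$.

The given homeomorphism extends to $\ov M_1\to\ov M_2$. By the standard topology of surfaces, it can be replaced by a diffeomorphism that has the same values at the special points and is a linear isometry in the charts $w$ near each of them. Let $f_1,f_2$ be the profiles at two corresponding special points. By Lemma \ref{type}, they are equivalent by some bi-Lipschitz function $\psi$. Keeping the angular component of the diffeomorphism, replace its radial component by $r\mapsto\psi(r)$ in a smaller neighborhood. In a compact annulus, interpolate linearly in $|w|$ between the old and the new radial components. Near the special point the stretch lies between the smaller and the larger of $\psi'$ and $f_2\circ\psi/f_1$, so it is bounded above and below. Elsewhere this holds by compactness. The resulting map is bi-Lipschitz.

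3. By (\ref{profile}), (\ref{slope}) and Lemma \ref{type}, the type of each special point contains a function of the stated form. Conversely, let $f$ be such a function. In the coordinate $t=\int dr/f$, the line element of the tube is $f\,|dt+id\vartheta|$, and $d\ln f/dt=f'$ has bounded variation. By the conformal representation, the tube is an Alexandrov surface of finite total curvature. It has a peak point or an end of type $f$, and so does the half-tube.
\eop

\section{Tubular surfaces}

From now on, $A\prec B$ means $A\le N^cB$. Since $N\ge2$, this notation absorbs absolute constants.
\medskip

{\bf Proof of Theorem \ref{model}.}
By Section \ref{sec-smooth}, we may replace $M$ by a surface consisting of $\prec1$ tubes (\ref{profile}) and the compact part $K=z^{-1}(W)/\sigma$ with the line element $\lambda|dz|$.

1. \emph{Triangulation of $K$.} For each boundary circle $|z-p|=r$ of $W$, choose $j$ with $r/200<2^j\le r/100$. Take the circumscribed square with sides parallel to the axes, and move each side outward to the nearest line of the lattice $2^j\Z^2$. There is a $c$-bi-Lipschitz homeomorphism $\Theta$ of $\CC$ that maps each circle onto the boundary of its rectangle. It is the identity outside the disjoint annuli $r/2\le|z-p|\le2r$, and inside them it is piecewise linear on rays from $p$. It commutes with conjugation, and $\delta\circ\Theta\asymp\delta$.

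The Whitney squares meeting the boundary of such a rectangle have sides less than $2^j$. So $\Theta(W)$ is a union of Whitney squares. By (\ref{scales}), their sides take $\lesssim|P|^2\ln T$ values. For each value there are $\lesssim|P|/\eta^2$ squares. Hence their total number is $\prec1$.

Divide each square into triangles by joining its center to the vertices on its boundary. Pull these triangles back by $\Theta$ and lift them to $K$. We get a triangulation with $\prec1$ triangles and vertex degrees at most $8$. An edge with both ends on $\D K$ lies in $\D K$. Each triangle has an interior vertex, and triangles touching different components of $\D K$ are disjoint.

Put $\rho=\lambda\eta\delta$, and let $ds_0$ be the line element in which all triangles are equilateral with unit sides. Then $\lambda|dz|\asymp\rho\,ds_0$. The function $\rho$ changes by a bounded factor on each triangle, by (\ref{lambda}), and on each component of $\D K$, by Lemma \ref{tube}.

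2. \emph{Slicing.} Number the interior vertices $v_1,\dots,v_n$ so that $\rho(v_1)\le\dots\le\rho(v_n)$. Let $h$ be linear on each triangle, with $h(v_j)=j$ and $h=0$ on $\D K$. A \emph{slice} is a component of one of the sets $\{|h-j|\le1/2\}$, $j=0,\dots,n$. The slices are compact surfaces with boundary, and there are $\prec1$ of them.

On each slice, $\rho$ changes by a bounded factor. Indeed, a triangle that meets the slice and does not touch $\D K$ has a vertex with $h\le j$ and a vertex with $h\ge j$. On such a triangle $\rho\asymp\rho(v_j)$. On all triangles touching one component of $\D K$, the values of $\rho$ are comparable. Since the slice is connected, either all its triangles touch one component, or each component that occurs is touched by a triangle adjacent to one of the first kind. The claim follows.

3. \emph{The shape of a slice.} A slice meets each triangle in a convex polygon with at most five sides, if at all. In the metric $ds_0$, these sides have length $\gtrsim1/n$. The polygon contains a disk of radius $\gtrsim1/n$, because it contains the image of the triangle under the homothety with ratio $1/2n$ centered at a point where $h=j$. Coning from the center of that disk, we map the polygon onto the regular one with unit sides. This map is $N^c$-bi-Lipschitz and linear on each side. So we may assume that all polygons are regular.

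Let $j\ge1$. A polygon not containing $v_j$ is a square, attached to its neighbors along two opposite sides. These squares form straight strips of length $\prec1$. If the slice is a closed strip, we compress it to a standard cylinder. Otherwise it consists of at most $8$ polygons at $v_j$ and at most $4$ strips, and we compress each strip to one square.

For $j=0$, the slice is a cyclic chain of squares separated by fans of at most $7$ triangles. A square together with the following fan can be mapped onto a square by a $c$-bi-Lipschitz map, isometric on the two attaching sides. So this slice also reduces to a closed strip.

Thus each slice, with the line element $ds_0$, is $N^c$-bi-Lipschitz equivalent to a member of a fixed finite list of polyhedral surfaces.

4. \emph{Gluing.} For each member of the list, fix a bi-Lipschitz equivalent model. We glue it from blocks of size $1$ and compact tubes according to the rules for tubular surfaces, with at least one block and with a flat cylinder $S^1\times[0,1]$ along each boundary circle. (An annulus, for instance, is a pair of pants with a disk attached.) Replace each slice by its model, scaled by a value of $\rho$ on the slice. Divide the profiles (\ref{profile}) by $cN^2$ to make them $1$-Lipschitz.

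The parts are now glued by $N^c$-bi-Lipschitz maps of circles. At each such circle, replace the flat cylinder on one side by a tube whose profile is linear and joins the two radii, and whose length is the sum of these radii. Correct the gluing map to an isometry in this collar. These changes are $N^c$-bi-Lipschitz. After merging adjacent tubes, we obtain the required tubular surface.
\eop

\section{Closed surfaces and planes}\label{sec-closed}

It is immediate from the definition that
\begin{equation}\label{kappa}
\kappa(M_1)\le\dis(M_1,M_2)\,\kappa(M_2).
\end{equation}
This gives the left inequality in Theorem \ref{estimate}; note that $\kappa(S)<\infty$. For the right inequality, Theorem \ref{model} and (\ref{kappa}) allow us to assume that $M$ is tubular with $n\prec1$ pieces. The number $N$ continues to refer to the original surface. We assume $\kappa=\kappa(M)<\infty$. Small circles show that $\kappa\ge1/\pi$. Call a map \emph{admissible} if its stretch lies in $[N^{-c},N^c\kappa]$.

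Let $X$ be a disk bounded by a parallel, or all of $M$ if $M$ is closed. Its \emph{weight} $m(X)$ is the sum of the sizes of its blocks and the lengths of its tubes and parts of tubes. Each summand is $\lesssim\diam X$, so $m(X)\prec\diam X$. Write $f(\gamma)$ for the length of a parallel $\gamma$ divided by $2\pi$.

If $M$ is not a sphere, a curve bounds at most one disk. So every disk $X$ bounded by a parallel satisfies
\begin{equation}\label{weight}
m(X)\prec\kappa f(\D X).
\end{equation}
If $M$ is a sphere, (\ref{weight}) holds whenever $m(X)\le m(M)/2$. We call the disks covered by these two statements \emph{light}. Any disk bounded by a parallel and contained in a light disk is light.

\begin{lemma}\label{disk}
A light disk $X$ containing $b$ blocks has an admissible map onto the Euclidean square with half-side $R(X)=(1+2b)\,m(X)$. The map has constant speed on $\D X$.
\end{lemma}

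{\bf Proof.} All blocks in $X$ are pairs of pants. For a parallel $\gamma\subset X$, let $X_\gamma\subset X$ be the disk it bounds, and put $R(\gamma)=R(X_\gamma)$. Since profiles are $1$-Lipschitz,
$$
f(\gamma)\le m(X_\gamma)\le R(\gamma)\prec\kappa f(\gamma).
$$
We map each piece separately, preserving orientation, so that each boundary parallel $\gamma$ goes with constant speed to a square of half-side $R(\gamma)$. All squares have sides parallel to the axes. After translations these maps fit together, and the constants do not accumulate.

Let $e(\vartheta)$ be a constant speed parametrization of the boundary of $[-1,1]^2$. On a tube we use the map
\begin{equation}\label{polar}
(r,\vartheta)\mapsto R(r)\,e(\vartheta).
\end{equation}
Up to absolute factors, its stretch lies between the smaller and the larger of $R'$ and $R/f$. Here $1\le R'\le1+2n$, so the map is admissible.

Consider a pair of pants of size $\rho$ with outer circle $\gamma$ and inner circles $\gamma_1,\gamma_2$. Put $m=m(X_\gamma)$, so that $\rho\le m\prec\kappa\rho$. Let $X_{\gamma_i}$ contain $b_i$ blocks, and put $R_i=(1+2b_i)m$. Then $R(\gamma)=R_1+R_2+m$. Place two squares of half-sides $R_1,R_2$ along a diagonal of the square of half-side $R(\gamma)$, leaving three gaps of width $2m/3$ in each coordinate. The lines through their sides cut the complement into a fixed pattern of rectangles, whose sides lie between $2m/3$ and $2R(\gamma)\prec m$. Hence the pants without the collars at $\gamma_1,\gamma_2$ can be mapped onto this complement with stretch in $[N^{-c}m/\rho,\,N^cm/\rho]$. Correcting near the boundary, we give this map the required boundary values.

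On the collar at $\gamma_i$ we use (\ref{polar}), with $R$ increasing linearly from $R(\gamma_i)$ to $R_i$. The collar has length $\rho$ and profile $\rho$. Both $R(\gamma_i)$ and $R_i-R(\gamma_i)$ are at least $\rho$, while $R_i\prec\kappa\rho$. So this map is admissible too.
\eop

{\bf Proof of Theorem \ref{estimate}.}

1. If $M$ is a plane, it is exhausted by light disks. The maps constructed in Lemma \ref{disk}, with (\ref{polar}) used on the whole infinite tube, form an admissible homeomorphism onto $\R^2$.

2. Let $M$ be closed, and put $m=m(M)$. We choose disjoint light disks $X_j$ as follows. If $M$ is not a sphere, disks bounded by parallels are nested or disjoint, and we take the maximal ones.

If $M$ is a sphere, its pieces form a tree. So either some parallel divides the weight equally, or some pair of pants has three complementary disks of weight at most $m/2$ each. In the first case, Lemma \ref{disk} maps the two halves onto squares with half-sides between $m/2$ and $N^cm$. Rescaling the squares and correcting the gluing in a collar finishes the proof. In the second case we take these three disks.

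The closure $M_0$ of the complement of the disks $X_j$ consists of blocks and of tubes whose parallels bound no disk. For a parallel $\gamma$ bounding no disk,
$$
m\prec\diam M\le2\pi\kappa f(\gamma).
$$
Each block in $M_0$, of size $\rho$ say, satisfies $m\prec\kappa\rho$. This follows from the last inequality if one of its boundary circles bounds no disk. Otherwise $M$ consists of this block and at most three disks $X_j$, and it follows from (\ref{weight}).

3. A tube in $M_0$ has length between $\rho$ and $m$, where $\rho$ is the size of an adjacent block. Its profile satisfies $f\le m\prec\kappa f$. So the linear map of this tube onto $S^1\times[0,1]$, scaled by $m$, is admissible.

Adjoin to each $X_j$ the collar of the adjacent block. By Lemma \ref{disk} and (\ref{polar}), the enlarged disk has an admissible map onto the square of half-side $(2n+2)m$. Hence it has one onto the round disk of radius $m$. What remains of each block in $M_0$ has an admissible map onto the block of size $m$. All these maps can be taken with constant speed on the boundary circles.

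After scaling by $1/m$, the image of $M$ is a surface $M'$ glued isometrically from $\prec1$ unit blocks, unit cylinders and unit disks. We have $\dis(M,M')\prec\kappa$.

4. Unless $M'$ consists of one block and disks, each disk is attached to a pair of pants that carries no other disk. Such a pair of pants together with its disk is $c$-bi-Lipschitz equivalent to a unit cylinder, isometrically on the boundary. Replace it by this cylinder. Then compress each maximal chain of cylinders to one unit cylinder; this is an $N^c$-bi-Lipschitz change.

There remain $-\chi(S)$ pairs of pants and at most $2-\chi(S)$ M\"obius bands joined by cylinders, or else one cylinder glued to itself. The rotations in the gluing maps can be removed in collars. In every case we arrive at one of finitely many surfaces determined by $\chi(S)$, each bi-Lipschitz equivalent to $S$. Therefore $\dis(M,S)\le c_SN^c\kappa$. Finally, $N\le c_S(2+\omega^-(M))$.
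\eop

{\bf Proof of Corollary \ref{cor}.}
Scale so that $l=1$, and let $M$ belong to the class. In a disk with boundary length $s$ and $\omega^+\le2\pi-\ep$, each point lies within distance $s/\sin(\ep/2)$ of the boundary; see \cite[Section 8.5]{Resh} and \cite[Section 2]{Bur}. So curves shorter than $1$ have $\fil\gamma\lesssim\ep^{-1}\length\gamma$. Longer curves have $\fil\gamma\le D$. By Theorem \ref{estimate}, there is a homeomorphism $F\colon M\to S$ with
$$
\dil F\cdot\dil F^{-1}\le c_S(2+C)^c\max\{D,1/\ep\}.
$$
It remains to bound each of the two factors from below. Clearly $\dil F\ge\diam S/D$. Next, $S$ contains a simple closed curve of length at most $c_S$ whose preimage has length at least $1$. If $S$ is not a sphere, take a noncontractible curve. If $S$ is a sphere, we may assume it round and take a circle such that both closed disks bounded by it carry at least half of the measure $F_*\omega^+$. Each of them then has measure at least $2\pi$. Thus $\dil F^{-1}\ge1/c_S$. This bounds $d_L(M,S)$ as required, and the triangle inequality completes the proof.
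\eop

{\bf Proof of Remark \ref{sharp}.}
Let $M$ be the plane with line element $dr^2+f(r)^2d\vartheta^2$, where $f$ is linear on $[0,1]$ and $[1,2]$,
$$
f(0)=0,\qquad f(1)=A,\qquad f(2)=1/K,
$$
and $f'=1$ for $r>2$. Then $\omega^-(M)\asymp A$ and $f(r)\ge r/2K$.

Let $\gamma$ be a simple closed curve of length $s$ on which $r$ varies from $r_0$ to $r_1$, so that $s\ge r_1-r_0$. If its disk does not contain the pole, each point of the disk is joined to $\gamma$ by a meridian arc of length at most $s$. Then $\fil\gamma\le3s$. If the disk contains the pole, then $\fil\gamma\le2r_1$. In this case either $r_0\le r_1/2$, or $\gamma$ goes around the pole in the region where $f\ge r_1/4K$. Either way $s\gtrsim r_1/K$. Thus $\kappa(M)\lesssim K$, and the parallel $r=2$ shows that $\kappa(M)\asymp K$.

Let $F\colon M\to\R^2$ be a homeomorphism with $\dil F^{-1}=1$. The image of the disk $r\le2$ has area at least $\pi A$, so its boundary has length at least $2\pi\sqrt A$. The parallel $r=2$ has length $2\pi/K$. Hence $\dil F\ge K\sqrt A$.
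\eop

{\bf Final Remarks.}

Theorem \ref{estimate} gives the exact dependence of distortion on $\kappa$. In terms of Lipschitz distance, it also gives the exact order of the dependence on $\omega^-$. We have not determined the best exponent $c$ in that theorem. Cones of large angle, for which (\ref{BL}) is sharp, show that it is at least $1$; our proof gives a much larger value. In particular, for planes with $\omega^+<2\pi$ the bound (\ref{BL}) is not superseded. Also, the two-sided estimate is proved only for closed surfaces and planes. For other surfaces without boundary, Theorem \ref{model} reduces the corresponding problem to tubular surfaces.

\end{document}
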